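# Bounded-Complexity Codes on Graphs for All Symmetric Channels, and the Cost of Decoding Them

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct codes which achieve capacity under sum-product decoding on every memoryless binary-input output-symmetric channel, and whose graph size and *encoding complexity* per code bit are bounded by an absolute constant. One code serves all channels of a given capacity. For any fixed $\eta>0$, a gap $\varepsilon$ to capacity and a bit error probability $\pi$ are reached with bounded encoding complexity and $O(\varepsilon^{-\eta}+\log\log\frac1\pi)$ message updates per code bit. We also determine the asymptotic cost of sum-product decoding. Over all codes of rate $R$ below capacity, all graphs and all adaptive schedules, the least number of additions per information bit which certifies an error probability $\pi$ is $\big((1-\omega/R)^++o(1)\big)\log_2\log_2\frac1\pi$. Here $\omega$ is the probability that a channel output determines the input. Bounded encoding complexity thus extends from the erasure channel to every symmetric channel, and bounded sum-product decoding complexity extends to no other.

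## 1 Introduction

Three costs are associated with a code on a graph: the size of the graph, the work of the encoder, and the total work of the decoder. A basic question is how they grow as the gap $\varepsilon$ (in rate) to capacity vanishes. Khandekar and McEliece [8] conjectured that, under message-passing decoding on a wide class of channels, encoding costs about $\ln\frac1\varepsilon$ operations per bit and decoding about $\frac1\varepsilon\ln\frac1\varepsilon$. Sason and Urbanke [15] proved that a graph without state nodes needs at least of the order of $\ln\frac1\varepsilon$ edges per information bit.

Pfister, Sason and Urbanke [12] showed that state nodes remove this growth on the binary erasure channel (BEC). For erasure probability $p\le0.95$, their repeat-accumulate codes achieve capacity with all three costs tending to $\frac5{1-p}$ per information bit. Pfister and Sason [11] later covered every $p<1$.

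Less is known for general memoryless binary-input output-symmetric (MBIOS) channels. Hsu and Anastasopoulos [6] achieved capacity with bounded graph size under maximum-likelihood decoding. Random-like codes with linear-size encoders are known [2], but without an iterative decoder. Spatially coupled LDPC codes achieve capacity universally under sum-product decoding, with growing degrees [9]. Two results are closest to ours.

- Kasai [7] recently proved that spatially coupled MacKay–Neal codes of fixed degrees and rate $3/\ell$, $\ell\ge4$, achieve capacity on all MBIOS channels under sum-product decoding. This bounds the graph size. The theorem does not bound the cost of encoding or the number of iterations.
- Wang and Duursma [17] pruned polar codes so that encoding and decoding cost $O(\log\log\frac1\varepsilon)$ per bit, at gap and error probability $\varepsilon$. Their codes are tailored to the channel, and their encoding cost is unbounded.

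In this paper we bound both the graph size and the encoding complexity on all MBIOS channels at once, with an explicit bound on the total decoding work. We then ask whether that work can be bounded too, as in [12]. For sum-product decoding the answer is no on every channel other than the BEC, and we find the leading term exactly. Lower bounds of order $\log\log\frac1\pi$ on the number of *parallel iterations* were given by Sahai and Grover [14]. Our bound counts individual operations under an arbitrary schedule. Unlike the bounds of [12], it holds for every puncturing pattern.

The construction borrows Arıkan's transform [1], the idea of stopping polarization early [17], the staircase of Hassani and Urbanke [5], and the cascades of Spielman [16] and Luby et al. [10]. Its main new step disposes of nearly polarized channels with a bounded number of gates per bit and an arbitrarily small loss of capacity.

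Section 2 collects preliminaries and Section 3 states the results. Section 4 constructs the codes, Section 5 treats the cost of decoding, and Section 6 concludes.

## 2 Channels, Circuits and Density Evolution

### 2.1 Channels

An MBIOS channel $U$ is determined by the law of $D=|\tanh(L/2)|$, where $L$ is its log-likelihood ratio (LLR). Let $h$ be the binary entropy function and $\psi(d)=1-h(\frac{1-d}2)$. Put
$$C(U)=\mathbb E\,\psi(D),\qquad Z(U)=\mathbb E\sqrt{1-D^2},\qquad Q(U)=\mathbb E D^2 .$$
The first two are the capacity and the Bhattacharyya parameter. The sign of $L$ is wrong with probability $\mathbb E[1/(1+e^{|L|})]\le Z/2$.

We write $U\circledast V$ and $U\boxplus V$ for the channels whose LLRs are $L+L'$ and $L\boxplus L'=2\tanh^{-1}(\tanh\frac L2\tanh\frac{L'}2)$, for independent observations. Both operations preserve degradation. We use the following standard facts (see [13, Ch. 4]):
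$$C(U\circledast V)+C(U\boxplus V)=C(U)+C(V),\tag{1}$$
$$Z(U\circledast V)=Z(U)Z(V),\qquad Z(U\boxplus V)\le Z(U)+Z(V),\tag{2}$$
$$Q(U\boxplus V)=Q(U)Q(V),\qquad Q(U\circledast V)\le Q(U)+Q(V),\tag{3}$$
$$C\le Q\le 2C\ln2,\qquad Z^2\le1-Q.\tag{4}$$
For the inequality in (3), note that constant values $D=a$ and $D'=a'$ give $Q(U\circledast V)=(a^2+a'^2-2a^2a'^2)/(1-a^2a'^2)$.

**Lemma 1.** Let $U'$ be degraded with respect to $U$, and put $\Delta_Z=Z(U')-Z(U)$ and $\Delta_C=C(U)-C(U')$. Then $\Delta_C\le2\Delta_Z$, and for every $V$,
$$Z(U'\circledast V)-Z(U\circledast V)=Z(V)\Delta_Z,\qquad Z(U'\boxplus V)-Z(U\boxplus V)\le\Delta_Z,$$
$$C(U\boxplus V)-C(U'\boxplus V)\le Q(V)\Delta_C,\qquad C(U\circledast V)-C(U'\circledast V)\le\Delta_C.$$

*Proof.* By Jensen's inequality, degradation does not increase $\mathbb Ef(D)$ when $f$ is even and convex on $[-1,1]$. Since $\psi''(d)=1/((1-d^2)\ln2)$, the following functions are convex for $0\le a\le1$:
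$$-\psi(d)-\frac{\sqrt{1-d^2}}{\ln2},\qquad \sqrt{1-a^2d^2}-\sqrt{1-d^2},\qquad a^2\psi(d)-\psi(ad).$$
The first gives $\Delta_C\le2\Delta_Z$. The other two, with $a$ distributed as the variable $D$ of $V$, give the statements on $\boxplus$. The statements on $\circledast$ follow from (2) and (1). ∎

### 2.2 Circuits and schedules

Our encoders are acyclic circuits of XOR gates (two inputs, one output), COPY gates (one input, two outputs) and constants $0$. Such a circuit is also a normal graph [3] for the code. The XOR gates are check nodes, the COPY gates are variable nodes, and the internal wires are state bits. With $S$ gates, encoding takes at most $S$ operations and the graph has at most $3S$ edges. Nodes of higher degree are built as trees of gates.

Messages are LLRs. They travel *forward* (towards the outputs) or *backward*. Channel LLRs enter at the outputs, and a constant sends $+\infty$. An *update* computes the message leaving a gate on one wire from messages entering on its other two wires, by $+$ at a COPY gate and by $\boxplus$ at an XOR gate. Each entering message is either available from earlier or is the *null* message $0$. An update at a COPY gate with two non-null entries is an *addition*. A *schedule* is a fixed list of updates, after which each input is decided from a backward message.

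### 2.3 Designs and their lifts

A *design* is a circuit with a schedule and a partition of the wires into *bundles*. Bundles are single wires unless we say otherwise. Each wire of a larger bundle carries one message in each direction, and all messages in one direction are sent before any of them is used.

An *$M$-lift* takes $M$ copies of the circuit and, within each bundle, matches the source ends to the sink ends uniformly at random. All copies follow the schedule in parallel. Our larger bundles always lead from one subcircuit to a later one, so lifts are acyclic.

Density evolution (DE) assigns a channel to each message. An update applies $\circledast$ or $\boxplus$, and a message received over a bundle has the uniform mixture of the channels sent into it. The quantities $C$ and $Z$ of a message always refer to this channel.

**Lemma 2.** Suppose that a design has $k$ inputs and $n$ outputs, and that every input receives a message with $Z\le\beta\le\frac14$ on every channel in a class $\mathcal W$. Then some lift, with some inputs set to $0$, encodes a code of length $nM$ and dimension at least $(1-2\beta)kM$ with the following property. On every $W\in\mathcal W$, both the bit error probability and the average of $\mathbb E[1/(1+e^{|L|})]$ over the information bits are at most $2\beta$. The same holds for the flooding schedule with enough iterations.

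*Proof.* The computation tree of a final message has size bounded independently of $M$. Expose the matchings along it. As $M\to\infty$, the tree is cycle-free with probability tending to one, its shape has the law prescribed by DE, and the trees at two random inputs are asymptotically independent. Hence, in some lift, the empirical law of the shapes is within $\beta/2$ of the DE law in total variation. This condition does not involve the channel. On a cycle-free tree the two quantities in the lemma coincide, and depend only on the shape and on $W$. Both therefore average to at most $\beta$.

An input in the support of a kernel vector of the encoder is in error with probability $\frac12$. So at most a fraction $2\beta$ of the inputs are of this kind. Setting them to $0$ makes the encoder injective and, by symmetry, does not affect the performance of the others.

For flooding, apply the same argument to a full neighborhood deep enough to contain the computation tree. Replacing null messages by others can only improve the resulting channel. ∎

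## 3 Main Results

Throughout, $\Lambda(\pi)=\log_2\log_2\frac1\pi$.

**Theorem 1 (Universal Codes with Bounded Encoding Complexity).** There is an absolute constant $K$ with the following property. Let $R,\varepsilon>0$ with $R+\varepsilon\le1$, let $0<\pi\le\frac14$, and let $\kappa\ge1$ be an integer. Put
$$T=\kappa+\varepsilon^{-2^{-\kappa}}.$$
Then there are a binary linear code of some length $n$ and dimension $k\ge Rn$, an encoding circuit for it, and a schedule on this circuit, such that:

1. the circuit has at most $K\kappa n$ gates;
2. the bit error probability is at most $\pi$ on every MBIOS channel of capacity at least $R+\varepsilon$;
3. the schedule has at most $KTn+Kk\Lambda(\pi)$ updates, of which at most $KTn+(1+\varepsilon)k\Lambda(\pi)$ are additions.

Item 2 also holds under flooding with enough iterations.

Taking $\kappa=1$ and $\pi\to0$ extends the bounds of [12] on encoding and graph size to all MBIOS channels.

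**Corollary 1.** For every $C\in(0,1]$ and $\varepsilon\in(0,1)$, one sequence of codes achieves a fraction $1-\varepsilon$ of capacity, with vanishing bit error probability under sum-product decoding, on all MBIOS channels of capacity $C$. Its encoding complexity and its number of edges per information bit are at most $\frac{3K}{(1-\varepsilon)C}$.

**Remark 1 (Choice of $\kappa$).** A fixed $\kappa\ge\log_2\frac1\eta$ gives the bound in the abstract. Already for $\kappa=1$, both costs are below those conjectured in [8]. For $\pi=\varepsilon$ and $\kappa=\lceil\Lambda(\varepsilon)\rceil$, all costs are $O(\log\log\frac1\varepsilon)$. This is the order obtained in [17], here with a universal code.

For the converse we allow a much larger class of decoders.

**Definition 1.** Take any Tanner graph, with any number of state nodes, of a binary linear code of length $n$ and dimension $k$. An *estimate* is a pair $(\varphi,L)$, where $\varphi$ is a linear form in the variables modulo the parity checks, and $L\in[-\infty,\infty]$. A *sum-product decoder* starts with the $n$ channel estimates, with $(0,+\infty)$, and with $(\varphi,0)$ for every $\varphi$. It produces further estimates by three operations:

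- *addition:* $(\varphi,L),(\varphi,L')\mapsto(\varphi,L+L')$, with $\infty-\infty=0$;
- *check:* $(\varphi,L),(\varphi',L')\mapsto(\varphi+\varphi',L\boxplus L')$;
- *decision:* $(\varphi,L)\mapsto(\varphi,\operatorname{sign}(L)\cdot\infty)$, at a *risk* of $1/(1+e^{|L|})$.

Each step may depend on everything seen so far. The decoder must decide the $k$ information bits, which are linearly independent forms. It is *$\pi$-reliable* if its expected total risk is at most $\pi k$.

For a fixed schedule with cycle-free computation trees, as in any DE analysis, the expected risk per bit is the bit error probability. On the BEC it is half the bit erasure probability, which is the criterion of [12].

**Definition 2.** Let $\omega(W)=\Pr(|L|=\infty)$. Let $\chi_+(W,R,\pi)$ be the infimum of the expected number of additions per information bit, over all codes of rate at least $R$, all their graphs, and all $\pi$-reliable sum-product decoders.

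**Theorem 2 (Lower Bound for Every Graph and Schedule).** Let $L$ be the LLR of an MBIOS channel. The expected number of additions made by a $\pi$-reliable sum-product decoder is at least
$$\sum_{j\in\mathbb Z}\Big(k-n\Pr(|L|>2^j)-\big(1+e^{2^j}\big)\pi k\Big)^+ .$$

**Theorem 3 (Exact Asymptotic Decoding Cost).** For every MBIOS channel $W$ and every $0<R<C(W)$,
$$\lim_{\pi\to0}\frac{\chi_+(W,R,\pi)}{\Lambda(\pi)}=\Big(1-\frac{\omega(W)}R\Big)^+ .$$

The binary symmetric and Gaussian channels have $\omega=0$. On such channels the codes of Theorem 1 attain the limit within a factor $1+\varepsilon$, while keeping a bounded encoder.

**Corollary 2.** Sum-product decoding with vanishing risk per bit and bounded total complexity is possible for $R<\omega(W)$ and impossible for $R>\omega(W)$. Hence it achieves capacity only on erasure channels.

Indeed, for $R<\omega$ one erases all outputs with finite LLR and uses the codes of [11, 12]. Also, $\omega(W)\le C(W)$, with equality only when $D\in\{0,1\}$ almost surely.

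**Remark 2 (Scope of the Lower Bound).** Definition 1 includes successive cancellation. There, the risk up to the first wrong decision has mean equal to the block error probability, and the remaining risk is at most $k/2$. So the order $\log\log\frac1\varepsilon$ in [17] is optimal in this model on every MBIOS channel which is not an erasure channel. The bound does not cover decoders which are correct without being confident, such as bit flipping.

## 4 Code Construction and Proof of Theorem 1

A few polarization steps make a fixed fraction of the channels very good or very bad. We attach a sparse graph to those channels. By itself such a graph wastes capacity. We recover the waste by letting an outer code deliver the graph's check bits (or generator bits) one at a time. Because the channel is extreme, the posterior of the next bit can be computed locally. The outer code is shorter by a constant factor, so recursion has bounded total cost.

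Until Section 4.5, circuits may have *side outputs*. These are extra outputs which are observed almost noiselessly, and which we charge against the rate. All implied constants in this section are absolute.

### 4.1 Parameters and the polar circuit

Put
$$g=\tfrac1{256},\quad\gamma=\tfrac{g\varepsilon}{16},\quad\rho=\big\lceil\tfrac1g\ln\tfrac8\varepsilon\big\rceil,\quad N=2^{6+4\kappa},\quad z=2^{-2^{\kappa+3}},\quad t=\big\lceil2^{-\kappa-2}\log_2\tfrac1\gamma\big\rceil .$$
Since $10z\le2^{-2^{\kappa+2}}$, we have
$$(10z)^t\le\gamma,\qquad 10^t\le10\gamma^{-2^{-\kappa}}=O(T).\tag{5}$$
Let $B=B_0\,10^tN^2$, where the absolute constant $B_0\ge1$ is specified in Lemma 6. Let $\delta=(\varepsilon/2)^{K_0\kappa}$, where the absolute constant $K_0$ is so large that
$$(3N)^\rho\sqrt\delta\le1,\qquad4B\sqrt\delta\le\gamma.\tag{6}$$
The inequality $\log_2y\le e^y$, applied to $y=2^{-\kappa}\ln\frac1\varepsilon$, gives $\log\log\frac4\varepsilon=O(T)$. Hence $\tau:=\lceil\Lambda(\delta)\rceil=O(T)$.

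The polar circuit [1] has $N$ inputs, $N$ outputs and $O(\kappa N)$ gates. Its successive schedule uses $O(\kappa N)$ updates. It visits the inputs in order, sends a backward message to each, and waits for a forward message on that input, which we call the *reply*. At the end it sends forward messages to the outputs. Each forward message which carries replies is the $\boxplus$ of at most $N$ of them. Hence the computation tree of a backward message has at most $N^2$ replies among its leaves.

If the replies are perfect, input $i$ sees a channel $W_i$. It is obtained from $W$ by $6+4\kappa$ steps, each of which is *plus* ($U\mapsto U\circledast U$) or *minus* ($U\mapsto U\boxplus U$). Every sequence of steps occurs once, and $\sum_iC(W_i)=NC(W)$.

**Lemma 3.** There are fixed sets $\mathcal G_1$ and $\mathcal G_0$, of $N/128$ inputs each, such that $Z(W_i)\le z$ for $i\in\mathcal G_1$ whenever $C(W)\ge\frac12$, and $Q(W_i)\le z$ for $i\in\mathcal G_0$ whenever $C(W)\le\frac12$.

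*Proof.* If $C(W)\ge\frac12$, then $Z(W)\le2^{-1/2}$ by (4), and six plus steps give $Z\le2^{-32}$. By (2), during the remaining $4\kappa$ steps, $-\log_2Z$ stays above a process $a$ which starts at $32$ and moves to $2a$ or to $a-1$.

Choose these steps at random, and stop the process if $a<8$. While $a\ge8$, a step multiplies $1/a$ in expectation by at most $\frac14+\frac47=\frac{23}{28}$, and $(\frac{23}{28})^4<\frac12$. By Markov's inequality, the process stops with probability at most $8/32$. It survives and ends below $2^{\kappa+3}$ with probability at most $2^{\kappa+3}2^{-\kappa}/32=\frac14$. So at least half of these $N/64$ inputs have $Z\le z$.

If $C(W)\le\frac12$, then $Q(W)\le\ln2<2^{-1/2}$. By (3), the same argument applies with plus and minus exchanged. ∎

### 4.2 Two sparse blocks

Fix a $(3,6)$-regular bipartite graph $\Gamma$ of girth greater than $4t+4$ (see [4]). It has $b$ vertices $v$ of degree three, and vertices $j=1,\dots,b/2$ of degree six. Each of the following blocks has $b$ outputs $x_v$ and $b/2$ *ports* $u_j$. A port is an input which will be driven by an outer code.

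- In the *check block*, the $x_v$ are information bits. For each $j$ there is a side output $u_j\oplus s_j$, where $s_j=\bigoplus_{v\sim j}x_v$.
- In the *generator block*, $x_v=\bigoplus_{j\sim v}u_j$. There are no information bits and no side outputs.

To compute the message to port $j$, run sum-product from the leaves to the root on the ball of $\Gamma$ around $j$. The radius is $2t+1$ in the check block and $2t+2$ in the generator block. Use the replies on ports $1,\dots,j-1$, and null messages on later ports and from outside the ball. This takes $O(10^t)$ updates.

**Lemma 4.** Let the outputs be observed through a channel $V$, and let the side outputs and the replies be perfect. Let $V_j$ be the channel of the message to port $j$. Then
$$\sum_jC(V_j)\ge\begin{cases}b\,\big(C(V)-\frac12-2\gamma\big)&\text{in the check block, if }Z(V)\le z,\\[2pt] b\,\big(C(V)-2\gamma\big)&\text{in the generator block, if }Q(V)\le z.\end{cases}$$

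*Proof.* Let $Y$ be the observations of the outputs. Let $\bar V_j$ be the channel obtained when the bits on the boundary of the ball are also known. The ball is a tree, and its boundary separates it from the rest of $\Gamma$. So $\bar V_j$ is at least as informative as all of $Y$ together with the earlier ports and the side outputs.

*Check block.* Compare the computations of $V_j$ and $\bar V_j$. Let $d_r$ be the largest difference in $Z$ between corresponding variable-to-check messages at distance $2r$ from the boundary. Such a message combines $V$ with two check messages, each of which involves five earlier messages. Lemma 1 gives $d_0\le1$ and $d_{r+1}\le10z\,d_r$; more precisely, $d_0\le z$. At the root, by (5),
$$C(\bar V_j)-C(V_j)\le2\cdot6\,d_t\le12z\gamma\le\gamma .$$
For uniform $x$, it follows that $C(V_j)\ge1-H(s_j\mid Y,s_{<j})-\gamma$. Now sum over $j$ and use
$$\sum_jH(s_j\mid Y,s_{<j})=H(s\mid Y)\le H(x\mid Y)=b\,(1-C(V)).$$

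*Generator block.* Let $d_r$ be the largest difference in capacity between corresponding messages leaving a degree-six vertex at distance $2r$ from the boundary. Such a message combines five terms, each the $\boxplus$ of $V$ with two earlier messages. By Lemma 1 and (3), $d_0\le1$ and $d_{r+1}\le10z\,d_r$. Hence $C(\bar V_j)-C(V_j)\le12z\,d_t\le\gamma$. For uniform $u$, the chain rule gives
$$\sum_jC(V_j)\ge I(u;Y)-\tfrac b2\gamma .$$
Apply the same comparison to the ball of radius $2t+1$ around an output $v$, with no port known and $Y_v$ withheld. Without the boundary bits, all messages carry no information. With them, each message into $v$ therefore has capacity at most $(10z)^t\le\gamma$. Thus $I(x_v;Y_{<v})\le\gamma$ for any ordering of the outputs, and
$$I(u;Y)=\sum_v\big[I(x_v;Y_v)-I(Y_v;Y_{<v})\big]\ge b\,(C(V)-\gamma).\qquad∎$$

**Lemma 5.** Let $\delta\le f\le\sqrt\delta$. Suppose that all replies to a block have $Z\le f$ and its side messages have $Z\le\delta$. In a check block, suppose also that the backward messages at the outputs have $Z\le2^{-7}$. Then $O(\tau b)$ updates give forward messages with $Z\le3f$ at all outputs, and messages with $Z\le\delta$ at all information bits.

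*Proof.* For the generator block, each output receives the $\boxplus$ of three replies.

For the check block, run the usual LDPC iterations on $\Gamma$. Let $y_i$ be the largest $Z$ of a check-to-variable message in iteration $i$. By (2),
$$y_0\le5\cdot2^{-7}+2f\le\tfrac14,\qquad y_{i+1}\le5\cdot2^{-7}y_i^2+2f\le y_i^2+2f .$$
By induction, $y_i\le\max(2^{-1-2^i},4f)$, so $y_\tau\le4f$. The sum of the three check messages at $v$ has $Z\le64\delta^{3/2}\le\delta$. Send it both to the output and to the information bit. ∎

### 4.3 One stage

Fix a target capacity $c\in[0,1]$. Put $\theta=1$ if $c\ge\frac12$ and $\theta=0$ otherwise, and let
$$c'=\max\Big(0,\frac{c-\theta g-\gamma}{1-g}\Big)\in[0,1].$$
The *stage* for $c$ consists of $b$ polar circuits and $N/128$ blocks. For each $i\in\mathcal G_\theta$, the $b$ inputs with index $i$ are the outputs of one block. It is a check block if $\theta=1$ and a generator block if $\theta=0$. The remaining polar inputs and the ports of the blocks are the ports of the stage.

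The stage has $n_0=bN$ outputs, $m=(1-g)n_0$ ports, $2\theta gn_0$ information bits and $\theta gn_0$ side outputs.

Run the successive schedule on the $b$ polar circuits together. At an index outside $\mathcal G_\theta$, visit its $b$ ports. At an index in $\mathcal G_\theta$, visit the ports of its block, and then apply Lemma 5 to obtain the replies to the polar circuits. After each visit to a port, wait for the reply. Number the ports $1,\dots,m$ in this order. The stage has $O(\kappa n_0)$ gates and, by (5), uses $O(Tn_0)$ updates.

**Lemma 6.** Let $C(W)\ge c$, let the side messages have $Z\le\delta$, and let $\delta\le f\le\sqrt\delta/3$. There are numbers $\alpha_1,\dots,\alpha_m$, depending only on $W$ and the stage, whose average is at least $c'$ and which satisfy the following.

1. If the replies on ports $1,\dots,j-1$ have $Z\le f$, then the message to port $j$ has capacity at least $\alpha_j$.
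2. If all replies have $Z\le f$, then the information bits receive $Z\le\delta$, and the forward messages at the outputs have $Z\le3Nf$.

*Proof.* DE preserves degradation, so we may degrade $W$ until $C(W)=c$.

First suppose that all side messages, all replies, and the forward messages of completed blocks are perfect. By Lemmas 3 and 4, the capacities of the $m$ port messages then sum to at least
$$bNc-\tfrac N{128}\,b\,\big(\tfrac\theta2+2\gamma\big)\ge n_0\big(c-\theta g-\tfrac\gamma2\big).$$
Let $\alpha_j$ be the $j$th of these capacities minus $\gamma/2$, or $0$ if that is negative. The average of the $\alpha_j$ is at least $c'$.

Now follow the actual schedule. We show by induction that every message idealized above has $Z\le3f\le\sqrt\delta$. By Lemma 1, degrading one leaf of a computation tree from perfect to $Z\le\sqrt\delta$ raises $Z$ at the root by at most $\sqrt\delta$. So the backward messages entering a check block have $Z\le z+N^2\sqrt\delta\le2^{-7}$. Lemma 5 therefore applies to each block in turn, and continues the induction.

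The tree of a port message has $O(10^tN^2)$ idealized leaves. Choose $B_0$ so that this number is at most $B$. By Lemma 1 and (6), the message loses at most $2B\sqrt\delta\le\gamma/2$ in capacity. This proves item 1. Item 2 follows from Lemma 5 and (2). ∎

### 4.4 The recursion

Let $c_0=R+\varepsilon$ and $c_{i+1}=c_i'$, and let $\theta_i$ be the value of $\theta$ for $c_i$. We define designs $\mathcal D_\rho,\dots,\mathcal D_0$. The design $\mathcal D_\rho$ is a single constant $0$.

Suppose that $\mathcal D_{i+1}$ has $n'$ outputs, and let $\nu=\lceil m/\gamma\rceil$. To form $\mathcal D_i$, take $\nu$ groups, each of $n'$ stages for $c_i$. As in [5], stagger them: port $j$ of a stage in group $a$ belongs to *column* $a+j-1$.

A column $s$ with $m\le s\le\nu$ contains exactly $n'$ ports of each index $j$. Drive it by the outputs of $m$ copies of $\mathcal D_{i+1}$, and make these $mn'$ wires one bundle. Set the ports in all other columns to $0$. The fraction of driven ports is $(\nu-m+1)/\nu\ge1-\gamma$.

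The schedule treats the columns in increasing order. For each column, the stages advance until they have sent their messages to its ports. The copies of $\mathcal D_{i+1}$ then run their whole schedule and return the replies.

**Claim.** If $C(W)\ge c_i$ and all side messages have $Z\le\delta$, then in $\mathcal D_i$ all information bits receive $Z\le\delta$, and the forward messages at the outputs have $Z\le f_i:=(3N)^{\rho-i}\delta$.

This is trivial for $i=\rho$. Assume it for $i+1$, and note that $f_{i+1}\le\sqrt\delta/3$ by (6). Suppose that the replies in all columns before $s$ have $Z\le f_{i+1}$. If column $s$ is not driven, its replies are perfect. If it is driven, the copies of $\mathcal D_{i+1}$ see a mixture in which every index $j$ has the same weight. By Lemma 6, this mixture has capacity at least $\frac1m\sum_j\alpha_j\ge c_{i+1}$. So the information bits of these copies receive $Z\le\delta$, and their replies have $Z\le f_{i+1}$. Induction on $s$ and item 2 of Lemma 6 prove the claim.

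Let $r_i$ be the number of information bits minus the number of side outputs of $\mathcal D_i$, divided by its number of outputs. Then $r_i\in[0,1]$, and
$$r_i\ge\theta_ig+(1-g)(1-\gamma)r_{i+1},\qquad c_i\le\theta_ig+\gamma+(1-g)c_{i+1}.$$
Hence $c_i-r_i\le2\gamma+(1-g)(c_{i+1}-r_{i+1})$, which gives
$$r_0\ge c_0-\frac{2\gamma}g-(1-g)^\rho\ge R+\frac{3\varepsilon}4.\tag{7}$$
The total length shrinks by a factor of at most $1-g$ from one level to the next. Summing the geometric series, $\mathcal D_0$ has $O(\kappa)$ gates and $O(T)$ updates per output. It has half as many side outputs as information bits.

### 4.5 Removing the side outputs and lowering the error probability

**Lemma 7.** Consider a design with $n$ outputs, $k$ inputs and $\sigma$ side outputs, where $0<\sigma<k$. Let its outputs be observed through channels from a class in which $Z\le z_0<1$. Suppose that side messages with $Z\le\beta$ yield $Z\le\beta$ at all inputs. Then there are designs without side outputs which yield $Z\le\beta$ at all inputs, and whose rates tend to $(k-\sigma)/n$. Their numbers of gates, updates and additions per output are each at most the larger of the original number and an absolute constant.

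*Proof.* Use $J$ levels, with $k^{J-1-j}\sigma^j$ copies of the design at level $j=0,\dots,J-1$. The side outputs of each level are the inputs of the next. Send each of the last $\sigma^J$ side outputs $r$ times over the channel, where $z_0^{r-1}\le\beta$. Decode the repetitions first, and then the levels $J-1,\dots,0$. The number of outputs per input is
$$\frac{n\,(1-(\sigma/k)^J)}{k-\sigma}+r\Big(\frac\sigma k\Big)^J,$$
which tends to $n/(k-\sigma)$ as $J\to\infty$. ∎

**Lemma 8.** Let $q=\lceil16/\varepsilon\rceil$ and $\beta\le1/(8q^2)$. There is a design $\mathcal F$ without side outputs, of rate at least $1-\varepsilon/3$, with the following properties.

1. If each output is observed through some channel with $Z\le1/(8q^2)$, then all inputs receive backward messages, and all outputs forward messages, with $Z\le\beta$.
2. Per output, it has $O(1)$ gates, $O(\Lambda(\beta))$ updates, and at most $\Lambda(\beta)+O(1)$ additions.
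3. Its computation trees have $q^{O(\Lambda(\beta)^2)}$ leaves.

*Proof.* Start with $q$ inputs, which are also the outputs. Add four side outputs, each computed by its own check as the sum of all $q$ bits. (Lifting makes this graph sparse.) Group the checks in two pairs, and build each variable node so that the two checks of a pair share a COPY gate.

Each bit first sends its channel message to the first pair. In each round, the current pair of checks answers; each bit adds the two answers and sends the sum to the other pair. A round costs one addition and $O(1)$ updates per bit.

Let the side messages have $Z\le\beta$. By (2), the answers in round $i$ have $Z\le y_i$, where $y_0=1/(8q)+\beta$ and $y_{i+1}=qy_i^2+\beta$. The quantity $w_i=2qy_i$ satisfies $w_0\le\frac12$ and $w_{i+1}\le\max(w_i^2,4q\beta)$. Hence $y_i\le2\beta$ for $i=\lceil\Lambda(\beta)\rceil$. The last sum then has $Z\le4\beta^2\le\beta$, and it is passed to both the input and the output.

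Now apply the construction of Lemma 7, with $\sigma/k=4/q\le\varepsilon/4$ and $r=O(\log\frac1\beta)$. To reach rate $1-\varepsilon/3$, it suffices to take $J=O(\Lambda(\beta))$. Each repeated output receives the sum of the other $r-1$ observations as its forward message. Each of the $O(J\Lambda(\beta))$ rounds multiplies the size of a computation tree by $O(q)$, which gives item 3. ∎

*Proof of Theorem 1.* By (4), channels of capacity at least $R+\varepsilon$ have $Z\le\sqrt{1-\varepsilon}$. Apply Lemma 7 to $\mathcal D_0$. By (7), we obtain a design $\mathcal D$ of rate between $R+2\varepsilon/3$ and $2$, with $O(\kappa)$ gates and $O(T)$ updates per output. On all these channels its inputs receive $Z\le\delta$, and $\delta\le1/(8q^2)$ by (6).

Let $\beta=\min(\pi/2,\,1/(8q^2))$. Feed copies of $\mathcal F$ into copies of $\mathcal D$. Decode $\mathcal D$ and then $\mathcal F$, and apply Lemma 2. The resulting code has bit error probability at most $2\beta\le\pi$, and rate at least
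$$\big(R+\tfrac{2\varepsilon}3\big)\big(1-\tfrac\varepsilon3\big)(1-2\beta)\ge R .$$
The number of outputs of $\mathcal F$ per information bit is at most $\big[(1-\frac\varepsilon3)(1-2\beta)\big]^{-1}\le1+\varepsilon$. Finally, $\Lambda(\beta)\le\Lambda(\pi)+O(T)$. The stated counts follow. ∎

## 5 Proofs of Theorems 2 and 3

### 5.1 Proof of Theorem 2

Fix a run of the decoder and a level $x>0$. Let $E_x$ be the span of the forms $\varphi$ for which some available estimate $(\varphi,L)$ has $|L|>x$. Initially, $\dim E_x$ is at most the number of channel LLRs of magnitude above $x$. At the end, $\dim E_x\ge k$. Each operation raises the dimension by at most one, and only in the following cases.

- A check operation never raises it, because $|L\boxplus L'|\le\min(|L|,|L'|)$.
- An addition with $a=\max(|L|,|L'|)$ raises it only if $a\le x<2a$. If $a>x$, the form is already in $E_x$. If $2a\le x$, the sum has magnitude at most $x$.
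- A decision raises it only if $|L|\le x$. Such a decision has risk at least $1/(1+e^x)$.

Taking expectations, the mean number of additions with $a\le x<2a$ is at least
$$k-n\Pr(|L|>x)-(1+e^x)\pi k .$$
An addition satisfies $a\le2^j<2a$ for at most one integer $j$. Summing over $x=2^j$ proves the theorem. ∎

### 5.2 Proof of Theorem 3

Write $\omega=\omega(W)$. Implied constants may now depend on $W$, $R$ and $\varepsilon$.

*Lower bound.* Given $\varepsilon>0$, choose $j_0$ with $\Pr(|L|>2^{j_0})\le\omega+\varepsilon$. In Theorem 2, each term with $2^{j_0}\le2^j\le\frac12\ln\frac1\pi$ is at least
$$k\Big(1-\frac{\omega+\varepsilon}R-2\sqrt\pi\Big).$$
There are $\Lambda(\pi)-O(1)$ such terms. Let $\pi\to0$ and then $\varepsilon\to0$.

*Upper bound.* Fix $\varepsilon>0$ with $R+\varepsilon<C(W)$, and let $q=\lceil16/\varepsilon\rceil$. The BEC of capacity $\omega$ is degraded with respect to $W$. Apply the polarization theorem [1] to both channels. It gives a new length $N\ge1/\varepsilon$ and sets of polar inputs $\mathcal A\subseteq\mathcal B$ with
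$$|\mathcal B|=\lceil(R+\varepsilon)N\rceil,\qquad|\mathcal A|\ge(\min(\omega,R)-\varepsilon)N,$$
such that the inputs in $\mathcal B$ have $Z\le1/(16q^2)$ over $W$, and those in $\mathcal A$ have $Z\le1/(16q^2)$ even over the BEC.

Take as many polar circuits as $\mathcal F$ has outputs. Drive the inputs of each index in $\mathcal B$ by one copy of $\mathcal F$, and set the other inputs to $0$. Use the parameter $\beta=(\pi/2)^{3^N}$ in $\mathcal F$, and put $\beta_i=\beta^{3^{-i}}$. We treat the indices in order. We show by induction that, for small $\pi$, the replies and the messages to the information bits at index $i$ have $Z\le\beta_i$.

For $i\in\mathcal B\setminus\mathcal A$, Lemma 1 shows that the polar circuits deliver $Z\le1/(16q^2)+N^2\beta_{i-1}\le1/(8q^2)$. Lemma 8 then gives $Z\le\beta$.

For $i\in\mathcal A$, compute the polar messages afresh and run $\mathcal F$, but replace every addition by *selecting* the entry of larger magnitude. This choice depends only on magnitudes. So the messages remain LLRs of MBIOS channels, and Lemma 2 still applies to this schedule.

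Put $\xi=\sqrt{\beta_{i-1}}$. Call a message *sharp* if $\sqrt{1-D^2}$ is at most $\xi$ times the number of leaves of its computation tree. Here earlier replies count as leaves. A channel message is sharp with probability at least $\omega$. By Markov's inequality, an earlier reply is sharp with probability at least $1-\xi$. The $\boxplus$ of two sharp messages is sharp, and a selection is sharp if either entry is.

Consequently, a message is sharp whenever erasure decoding succeeds on its tree with the non-sharp leaves erased. For erasure channels, $Z$ is the erasure probability. So the polar messages fail to be sharp with probability at most $1/(16q^2)+N^2\xi\le1/(8q^2)$. By Lemma 8, the final messages of $\mathcal F$ fail with probability at most $\beta$. Their trees have $\beta^{-o(1)}$ leaves, by item 3 of that lemma. Thus, for small $\pi$,
$$Z\le\beta+\beta^{-o(1)}\xi\le\beta_{i-1}^{1/3}=\beta_i .$$

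All information bits therefore receive $Z\le\beta_N=\pi/2$. For small $\pi$, Lemma 2 gives a $\pi$-reliable decoder for a code of rate at least $(R+\varepsilon)(1-\frac\varepsilon3)(1-\pi)\ge R$.

Apart from $O(1)$ additions per code bit in the polar circuits, additions occur only in the copies of $\mathcal F$ at the indices in $\mathcal B\setminus\mathcal A$. There are at most $((R-\omega)^++3\varepsilon)N$ such indices, and $\Lambda(\beta)=\Lambda(\pi)+O(1)$. Hence
$$\chi_+(W,R,\pi)\le\frac{(R-\omega)^++3\varepsilon}R\,\Lambda(\pi)+O(1).$$
Let $\pi\to0$ and then $\varepsilon\to0$. ∎

## 6 Conclusions

Of the three costs which [12] bounds on the BEC, two can be bounded on all MBIOS channels with a single code: the size of the graph and the work of the encoder. The third, the total work of a sum-product decoder, is bounded at capacity only on the BEC. At rates above $\omega$ it grows like $\log\log\frac1\pi$, and Theorem 3 gives the leading constant for the number of additions.

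The results are asymptotic. The constant $K$ is large, we give no bound on the block length, and we do not improve the constant $5$ of [12] on the BEC.

Two questions remain open. First, Theorem 1 offers either a bounded graph with a decoding term $\varepsilon^{-\eta}$, or a graph and a decoding term which both grow like $\log\log\frac1\varepsilon$. We do not know whether a bounded graph is compatible with the smaller decoding term. Second, our converse concerns sum-product decoders. It does not exclude a decoder of another kind, such as a general Boolean circuit for the binary symmetric channel, whose cost per bit is independent of the gap to capacity.
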